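\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pa}{\operatorname{par}}

\title{\textbf{Optimal Degree-List Coloring in Congested Clique and MPC}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the degree-list coloring problem, every node $v$ of a graph has a palette of at least $d(v)$ colors, where $d(v)$ is its degree. The problem contains (degree+1)-list coloring and the $\Delta$-coloring problem of Brooks' theorem, and its instances need not be solvable.

We give a deterministic Congested Clique algorithm that, in a constant number of rounds, finds a coloring or reports that none exists. It uses polynomial local computation, and it also runs in the MPC model with linear local memory and optimal total memory. With one color fewer per node the problem is NP-hard. For arbitrary palettes and unrestricted local computation, we obtain $O(1+\vol(X)/n)$ rounds, where $\vol(X)$ is the total degree of the nodes that have fewer colors than neighbors.
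\end{abstract}

\section{Introduction}

In a list coloring problem we are given a graph $G$ with $n$ nodes, $m$ edges and maximum degree $\Delta$, and a palette $\Psi(v)$ for each node $v$. Each node must take a color from its palette so that adjacent nodes get different colors. We study this task in the Congested Clique, where in each round every pair of nodes may exchange $O(\log n)$ bits, and in the related Massively Parallel Computation (MPC) model.

The case $|\Psi(v)|\ge d(v)+1$ is \emph{(degree+1)-list coloring} (D1LC). Coy, Czumaj, Davies and Mishra~\cite{CCDM23} solved it deterministically in $O(1)$ rounds of the Congested Clique. The extra color guarantees that every partial coloring can be completed, so an algorithm may postpone any node that it fails to color.

In \emph{degree-list coloring} we assume only $|\Psi(v)|\ge d(v)$. This problem includes $\Delta$-coloring, and also the question of whether a given partial $\Delta$-coloring can be extended. It is global in nature: as the $2$-coloring of cycles shows, the colors of distant nodes can determine each other, and a solution may not exist. Still, it is solvable sequentially in linear time, which suggests the following question.

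\begin{quote}
\emph{Does constant-round coloring in the Congested Clique need the extra color?}
\end{quote}

We show that it does not.

\begin{theorem}\label{thm:main}
There is a deterministic $O(1)$-round Congested Clique algorithm that, given any graph with palettes satisfying $|\Psi(v)|\ge d(v)$, finds a proper coloring or correctly reports that there is none. The algorithm uses polynomial local computation. It also runs in $O(1)$ rounds of MPC with $O(n)$ words per machine and $O(m+n)$ words in total.
\end{theorem}

Together with Brooks' theorem~\cite{Bro41} and its list version (Fact~\ref{fact:ert}), this gives the following.

\begin{corollary}\label{cor:brooks}
For every $\Delta\ge3$, a graph of maximum degree $\Delta$ with no $K_{\Delta+1}$ can be $\Delta$-colored, or colored from arbitrary palettes of size $\Delta$, deterministically in $O(1)$ rounds in both models.
\end{corollary}

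Our method extends to all list coloring instances. For a node set $X$, let $\vol(X)=\sum_{v\in X}d(v)$.

\begin{theorem}\label{thm:general}
Let the palettes be arbitrary, and let $X=\{v:|\Psi(v)|<d(v)\}$. There is a deterministic Congested Clique algorithm, with unrestricted local computation, that finds a proper coloring or correctly reports that there is none in $O(1+\vol(X)/n)$ rounds.
\end{theorem}

Under standard assumptions, Theorem~\ref{thm:main} is tight in two respects. First, the condition $|\Psi(v)|\ge d(v)-1$ includes $3$-coloring graphs of maximum degree $4$, which is NP-hard~\cite{GJS76}. So polynomial local computation cannot handle one color fewer unless $\mathrm P=\mathrm{NP}$. Second, for $n\equiv2\pmod 4$, testing $2$-colorability distinguishes one $n$-cycle from two $(n/2)$-cycles. Under the 1-vs-2-cycles conjecture (see~\cite{GKU19}), machines with $n^{1-\Omega(1)}$ words therefore need $\Omega(\log n)$ rounds. We do not resolve whether unrestricted local computation allows $O(1)$ rounds when \emph{every} node has $d(v)-k$ colors, for a constant $k\ge1$.

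\subsection{Background and Related Works}

\paragraph{Coloring with an extra color.}
Following work of Parter~\cite{Par18}, Chang et al.~\cite{CFGUZ19} gave a randomized $O(1)$-round Congested Clique algorithm for $(\Delta+1)$-list coloring. Czumaj, Davies and Parter~\cite{CDP20} gave a deterministic one, which also works in linear-memory MPC. For D1LC, the deterministic $O(\log\Delta\log\log\Delta)$ bound of Bamberger, Kuhn and Maus~\cite{BKM20} was improved to $O(1)$ in~\cite{CCDM23}. That algorithm collects $2$-hop neighborhoods, which need not fit in $O(m+n)$ words. We therefore give a new and short D1LC algorithm with optimal total memory.

\paragraph{Brooks' theorem and degree lists.}
The closest earlier result is due to Fischer, Halld\'orsson and Maus~\cite{FHM23}. They give a \emph{randomized} $O(1)$-round Congested Clique algorithm for $\Delta$-coloring when $\Delta=\omega(\log^{4+\delta}n)$, for a constant $\delta>0$. Corollary~\ref{cor:brooks} needs neither randomness nor the lower bound on $\Delta$. We know of no earlier constant-round algorithm for degree-list coloring, even a randomized one.

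Borodin~\cite{Bor77} and Erd\H{o}s, Rubin and Taylor~\cite{ERT79} characterized the graphs that are colorable from all degree lists. Such subgraphs can safely be colored last, an idea used for $\Delta$-coloring in the LOCAL model~\cite{PS95,GHKM18} and also used here. Recent work treats $\Delta$ and $\Delta-1$ colors in streaming~\cite{AKM22,FH26}, and fewer colors in LOCAL~\cite{FHJM26}. Those algorithms are randomized and use a common palette.

\paragraph{Tools.}
We use the spanning forest algorithm of Nowicki~\cite{Now21}, the biconnectivity reduction of Tarjan and Vishkin~\cite{TV85}, and the method of conditional expectations in the style of~\cite{CPS20}. From~\cite{CCDM23} we take the idea of deferring a degree-dependent sample and measuring progress by $\sum_v d(v)^x$. Hashing nodes and colors into buckets comes from~\cite{Par18,CFGUZ19,CDP20}. The fact that neighbors of much higher degree provide slack is used in~\cite{AA20,HKNT22,CCDM23}. Our Lemma~\ref{lem:layers} adapts the $2$-ruling set sampling of Cambus et al.~\cite{CKPU23}, derandomized by Giliberti and Parsaeian~\cite{GP24}, to nodes with individual demands.

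\subsection{Technical Overview}

The central case is a connected graph in which a single node, the root, has an extra color. Sequentially, one colors a spanning tree from the leaves to the root, so that every other node still has an uncolored parent when its turn comes~\cite{Lov75}. The tree may be deep, and we have only constantly many rounds.

We cut the tree by letting a parent $u$ take a color outside the palette of its child $v$. Then $v$ gains an extra color and becomes a root of its own. We say that $u$ \emph{releases} $v$. This costs $u$ up to $d(v)+1$ colors, so we need a tree in which few nodes have to be released and their parents can afford it.

We proceed in two stages. The procedure \textsc{Shrink} colors most of the graph and leaves an instance of the same kind with polynomially fewer nodes in each degree range. It uses the observation that almost every node can afford to release \emph{all} its neighbors of far lower degree. Repeating it gives $\sum_v d(v)^{2/3}=O(n)$.

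This argument does not take the exponent to $1$, because the releases become too costly. The procedure \textsc{Finish} instead starts from a minimum spanning forest for the weights $\min\{d(u),d(v)\}$. In this forest, all but one of the high-degree neighbors of any node have a low-degree parent, and by now we can afford to keep all such parents uncolored. This yields a tree in which the releases cost $O(n)$ colors in total. Five D1LC instances then reduce the graph to $O(n)$ edges.

Finally, we treat components without a root. We either create a root, or find a sparse subgraph that can be colored last, or show that the component and its palettes have a description short enough to send to one machine.

\section{Preliminaries}

Nodes have identifiers in $[n]$, colors come from $[n^{O(1)}]$, and a word has $O(\log n)$ bits. We always truncate palettes to at most $d(v)+1$ colors. This preserves colorability, since a node with $d(v)+1$ colors can be recolored from them in any coloring. The input thus has $O(m+n)$ words.

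We describe the algorithms for $O(1+m/n)$ machines, each of which stores, sends and receives $O(n)$ words per round. One machine is the \emph{leader}. By Lenzen's routing~\cite{Len13}, the Congested Clique simulates such a round in $O(1)$ rounds. We make no attempt to optimize constants.

\subsection{Notation}

The parameters $n$ and $m$ always refer to the original input. Inside a procedure, $N(v)$, $d(v)$ and $\Psi(v)$ refer to the instance on which the procedure was called. For a node set $A$, let
\[
w_x(A)=\sum_{v\in A}d(v)^x .
\]
A graph $H$ is \emph{$x$-sparse} if $w_x(V(H))=O(n)$. Every graph is $0$-sparse, and a $1$-sparse graph has $O(n)$ edges. If $w_x(A)=O(n)$, then $H[A]$ is $x$-sparse. We pass to subinstances only constantly often, so the hidden constants stay bounded.

Under a partial coloring, the \emph{slack} of an uncolored node is its number of available colors minus its number of uncolored neighbors. Coloring a neighbor of $v$ never decreases the slack of $v$. If the neighbor takes a color outside $\Psi(v)$, then it \emph{releases} $v$, and the slack of $v$ grows by one.

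A \emph{block} is a maximal $2$-connected subgraph or a bridge. A \emph{Gallai tree} is a connected graph whose blocks are all complete graphs or odd cycles.

\begin{fact}[\cite{Bor77,ERT79}; see {\cite[Section 6]{ABHMT17}} for the algorithm]\label{fact:ert}
A connected graph that is not a Gallai tree is colorable from any palettes with $|\Psi(v)|\ge d(v)$, and a coloring can be found in linear time.
\end{fact}

\subsection{Basic Operations}

The following operations take $O(1)$ deterministic rounds, by sorting and prefix sums~\cite{GSZ11}.
\begin{itemize}
\item Place the adjacency list and palette of each node on one machine.
\item Collect $O(n)$ words at the leader and broadcast them. In particular, all machines can know $O(1)$ words about each node, such as its degree.
\item Let each machine read $O(n)$ words held by others, with concurrent reads allowed.
\item Distribute subproblems of size $O(n)$ each and total size $O(m+n)$, so that each lies on a single machine.
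\end{itemize}

\begin{fact}[\cite{Now21}]\label{fact:mst}
A minimum spanning forest can be computed deterministically in $O(1)$ rounds with $O(n)$ words per machine and $O(m+n)$ words in total.
\end{fact}

\subsection{Derandomization}

Our random choices are read from a $3$-wise independent hash function $h$, which maps nodes and colors to uniform strings of $O(\log n)$ bits and has a seed of $O(\log n)$ bits. Sampling probabilities are rounded up to powers of two.

\begin{lemma}\label{lem:mce}
Suppose that each node $v$ has a cost $0\le f_v(h)\le n^{O(1)}$ that its machine can evaluate in polynomial time. Then in $O(1)$ rounds we can deterministically find $h^*$ with $\sum_v f_v(h^*)\le \mathbf E\big[\sum_v f_v(h)\big]+n$.
\end{lemma}

\begin{proof}
Round the costs up to integers, and fix the seed $\lfloor\log_2 n\rfloor$ bits at a time. For each of the at most $n$ choices of the next bits, every machine sums the costs of its nodes over all completions of the seed. The machines add up these vectors, each taking an equal share of the coordinates. The leader picks a smallest coordinate, so the conditional expectation never increases.
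\end{proof}

\subsection{Sampling}

\begin{lemma}\label{lem:sample}
Let $H$ be $x$-sparse, where $x\le1$, and let $0<\alpha<1$. Suppose that some nodes $v$ are given a set $N'(v)\subseteq N(v)$ with $|N'(v)|\ge d(v)/2$ and $d(u)^\alpha\le d(v)^{1-\alpha}$ for all $u\in N'(v)$. In $O(1)$ rounds we can find a set $S$, containing all nodes of degree at most $4$, such that $w_{x+\alpha}(S)=O(n)$ and every such $v\notin S$ satisfies
\[
\sum_{u\in S\cap N'(v)}d(u)^\alpha\ge d(v)/4 .
\]
\end{lemma}

\begin{proof}
Sample each non-isolated node $u$ with probability $p(u)\in[d(u)^{-\alpha},2d(u)^{-\alpha}]$. Let $Y_v$ be the sum of $1/p(u)$ over the sampled $u\in N'(v)$. Its mean is $|N'(v)|$ and its variance is at most $|N'(v)|\,d(v)^{1-\alpha}$. By Chebyshev's inequality, $Y_v<|N'(v)|/2$ has probability at most $8d(v)^{-\alpha}$.

Let $S$ consist of the sampled nodes, the nodes with $Y_v<|N'(v)|/2$, and the nodes of degree at most $4$. The displayed inequality holds because $1/p(u)\le d(u)^\alpha$. Also $\mathbf E[w_{x+\alpha}(S)]\le 10\,w_x(V(H))+O(n)=O(n)$. Each node can test its own membership in $S$, so Lemma~\ref{lem:mce} applies.
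\end{proof}

From now on, let $\eps=1/1000$ and $\sigma(v)=d(v)^{0.99}/4$. We say that $u$ is \emph{far above} $v$ if $d(u)\ge d(v)^{10}$.

\begin{corollary}\label{cor:spare}
In an $x$-sparse graph we can find in $O(1)$ rounds a set $S$, containing all nodes of degree at most $4$, such that $w_{x+\eps}(S)=O(n)$ and every $v\notin S$ has at least $\sigma(v)$ neighbors that lie in $S$ or are far above $v$.
\end{corollary}

\begin{proof}
If at least half of the neighbors of $v$ are far above $v$, there is nothing to prove. Otherwise let $N'(v)$ be the other neighbors. They satisfy $d(u)^\eps\le d(v)^{0.01}$, so Lemma~\ref{lem:sample} with $\alpha=\eps$ gives $|S\cap N'(v)|\ge\sigma(v)$ for $v\notin S$.
\end{proof}

We call the neighbors counted in Corollary~\ref{cor:spare} the \emph{spare} neighbors of $v$.

\section{The Algorithm for Rooted Instances}

An instance is \emph{rooted} if all nodes have nonnegative slack and every connected component contains a node of positive slack. We choose one such node in each component as its \emph{root}. A rooted instance can be colored greedily, in order of decreasing distance from the roots. Our algorithm for such instances is the following.

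\begin{quote}
\textbf{Algorithm} \textsc{RootedColor}$(H)$
\begin{enumerate}
\item For $x=0,\eps,2\eps,\dots,666\eps$, set $H\gets\textsc{Shrink}(H,x)$.
\item Run \textsc{Finish}$(H)$.
\end{enumerate}
\end{quote}

Both procedures call a D1LC algorithm, \textsc{DeferColor}. We prove the following three lemmas in Sections~\ref{sec:d1lc}, \ref{sec:shrink} and~\ref{sec:finish}, respectively. All three procedures are deterministic and use polynomial local computation.

\begin{lemma}\label{lem:d1lc}
\textsc{DeferColor} solves any D1LC instance in $O(1)$ rounds.
\end{lemma}

\begin{lemma}\label{lem:shrink}
Given an $x$-sparse rooted instance with $0\le x\le2/3$, \textsc{Shrink} colors some of its nodes in $O(1)$ rounds so that the remaining instance is rooted and $(x+\eps)$-sparse.
\end{lemma}

\begin{lemma}\label{lem:finish}
\textsc{Finish} colors any $\frac23$-sparse rooted instance in $O(1)$ rounds.
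\end{lemma}

Since $667\eps>2/3$, these lemmas imply the next theorem.

\begin{theorem}\label{thm:rooted}
\textsc{RootedColor} colors any rooted instance in $O(1)$ rounds.
\end{theorem}

To show that an instance stays rooted, we use the following criterion.

\begin{lemma}\label{lem:forest}
Let $F$ be a spanning forest of a rooted instance, rooted at its roots. Suppose that the nodes outside a set $A$ have been properly colored, and that every non-root node of $A$ has its parent in $A$ or has been released by its parent. Then the remaining instance on $A$ is rooted.
\end{lemma}

\begin{proof}
From any node of $A$, follow parents for as long as they lie in $A$. The walk ends at a root or at a released node, and either has positive slack.
\end{proof}

\section{\textsc{DeferColor}}\label{sec:d1lc}

We describe one phase, applied to an $x$-sparse D1LC instance. It colors all nodes except for a \emph{deferred} set $D$ with $w_{x+\eps}(D)=O(n)$. The deferred nodes again form a D1LC instance. After $1000$ phases the instance is $1$-sparse, and the leader finishes it.

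\paragraph{Classes.}
Initially $D$ is the set $S$ of Corollary~\ref{cor:spare}. Let $\lambda_i=2^{1.1^i}$. A node $v\notin S$ is in \emph{class} $i$ if $\lambda_i\le d(v)<\lambda_{i+1}$. For such a node put $b(v)=\lceil0.6\log_2\lambda_i\rceil$ and $B(v)=2^{b(v)}$, so that
\[
d(v)^{0.54}\le B(v)\le 2d(v)^{0.6}.
\]
The phase has $26$ iterations, $g=0,\dots,25$. In iteration $g$, the \emph{active} nodes are those outside $D$ whose class is congruent to $g$ modulo $26$. Since $1.1^{25}>10$, if two active nodes have different classes, then one is far above the other.

\paragraph{One iteration.}
Let $\Psi'(v)$ be the set of colors currently available to $v$. For an active $v$, let $M(v)$ be its set of active neighbors of the same class. Given a hash function $h$, a node or color $z$ \emph{matches} $v$ if $h(z)$ and $h(v)$ agree on their first $b(v)$ bits. An uncolored node $v\notin D$ is \emph{bad} if
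\begin{enumerate}
\item[(1)] some color of $\Psi(v)$ matches an active neighbor that is far above $v$,
\end{enumerate}
or if $v$ is active and one of the following holds:
\begin{enumerate}
\item[(2)] at most $(|\Psi'(v)|-\sigma(v)/2)/B(v)$ colors of $\Psi'(v)$ match $v$;
\item[(3)] at least $(|M(v)|+\sigma(v)/2)/B(v)$ nodes of $M(v)$ match $v$;
\item[(4)] more than $2n/B(v)$ identifiers in $[n]\setminus\{v\}$ match $v$.
\end{enumerate}
We choose $h$ as explained below and add the bad nodes to $D$. The remaining active nodes are grouped into \emph{buckets} by their class and the first $b(v)$ bits of $h(v)$. Each keeps only the available colors that match it, and each bucket is colored greedily on one machine.

\begin{proof}[Proof of Lemma~\ref{lem:d1lc}]
Fix $v$, and write $d,B,\sigma$ for $d(v),B(v),\sigma(v)$. A neighbor $u$ far above $v$ has $B(u)\ge d^{5.4}$, so (1) has probability at most $d(d+1)/d^{5.4}$. Conditioned on $h(v)$, other nodes and colors match $v$ pairwise independently, each with probability $1/B$. By Chebyshev's inequality, each of (2) and (3) has probability at most $4(d+1)B/\sigma^2=O(d^{-0.38})$, and (4) has probability at most $B/n=O(d^{-0.4})$. The bad nodes therefore have expected $w_{x+\eps}$-weight $O(n)$. The machine of $v$ can test all four conditions, so Lemma~\ref{lem:mce} finds $h$ for which this weight is $O(n)$.

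By (1), as long as $v$ is uncolored and outside $D$, no neighbor far above $v$ takes a color of $\Psi(v)$. Nodes of $S$ are not colored in this phase. Hence the spare neighbors of an active node $v$ have removed nothing from its palette. They also do not belong to $M(v)$, so
\[
|\Psi'(v)|\ge|M(v)|+\sigma+1 .
\]
If $v$ is not bad, then by (2) and (3) it has more matching colors than neighbors in its bucket. So every bucket is a D1LC instance.

By (3) and (4), a bucket of class $i$ has at most $2n/B+1$ nodes, each with at most $2\lambda_i^{1.1}/B$ neighbors in the bucket. Since $B^2\ge\lambda_i^{1.2}$, the bucket has size $O(n)$ once its palettes are truncated. All buckets together have size $O(m+n)$.

Different buckets of one class use disjoint colors. If two adjacent nodes of different classes are colored in the same iteration, then one is far above the other, and (1) rules out a conflict. After the $26$ iterations, every node is properly colored or lies in $D$, and $w_{x+\eps}(D)=O(n)$.
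\end{proof}

\section{\textsc{Shrink}}\label{sec:shrink}

Let $H$ be an $x$-sparse rooted instance with $x\le2/3$, and put $\beta=x+1/50$. We first build a forest in which every node outside a small set $P$ has a parent that lies in $P$ or is far above it. We then color almost all nodes outside $P$.

\subsection{Building the Forest}

\begin{lemma}\label{lem:shrinkforest}
In $O(1)$ rounds we can find a set $P$ with $w_\beta(P)=O(n)$ and a spanning forest $F$, rooted at the roots, such that every node outside $P$ has a parent that lies in $P$ or is far above it.
\end{lemma}

\begin{proof}
Call $v$ \emph{dominant} if at least half of its neighbors have degree below $d(v)^{0.94}$. Spread the weight $d(v)^\beta$ of each dominant node over these neighbors. As $\beta<1$, the dominant nodes have total weight at most
\[
2\sum_u d(u)\cdot d(u)^{-(1-\beta)/0.94}\le 2\sum_u d(u)^x=O(n),
\]
where the sums are over non-isolated nodes. Here we used $1-\beta\ge0.94(1-x)$, which holds for $x\le2/3$.

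For each non-dominant $v$ with no neighbor far above it, let $N'(v)$ be its neighbors of degree at least $d(v)^{0.94}$. These have degree below $d(v)^{10}$, so Lemma~\ref{lem:sample} applies with $\alpha=1/12$. It gives a set $C_0$ with $w_{x+1/12}(C_0)=O(n)$.

The \emph{centers} are the dominant nodes and the nodes of $C_0$. Every other node $v$ has degree above $4$, and can choose a neighbor $\pi(v)$ that either is far above $v$, or lies in $C_0$ and has degree at least $d(v)^{0.94}$. Following $\pi$ from any node leads to a center. The nodes that lead to the same center form a \emph{cluster}.

Consider a $\pi$-path ending at a center $c$. Every step except possibly the last goes to a node far above, and so at least doubles the degree. If the last step also does so, or if the path has no steps, then the path has $w_\beta$-weight $O(d(c)^\beta)$. Otherwise $c\in C_0$, and the weight is $O(d(c)^{\beta/0.94})=O(d(c)^{x+1/12})$. Thus any choice of one $\pi$-path per cluster has total $w_\beta$-weight $O(n)$.

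The leader collects $\pi$ and a spanning forest of $H$. From these it computes a spanning forest of the graph of clusters, rooted at the clusters that contain roots. In a root cluster, let the \emph{exit} be the root. In any other cluster, let the exit be its endpoint of the edge to the parent cluster.

Let $P$ be the union of the $\pi$-paths from the exits to their centers, so $w_\beta(P)=O(n)$. To define $F$, direct each of these paths towards its exit, give each non-root exit its neighbor in the parent cluster as parent, and give each $v\notin P$ the parent $\pi(v)$. Since $P$ contains all centers, $F$ has the required property.
\end{proof}

\subsection{Coloring}

Take $P$ and $F$ from Lemma~\ref{lem:shrinkforest}, and $S$ from Corollary~\ref{cor:spare}. We ask a node $u$ to release every neighbor that it is far above, and every child that lies in $P$. Let $\ell_1(u)$ and $\ell_2(u)$ be the sums of $d(v)+1$ over these two sets of nodes $v$, respectively. Call $u\notin S$ \emph{overloaded} if $\ell_1(u)+\ell_2(u)\ge\sigma(u)$. Let $A$ consist of $P$, $S$ and the overloaded nodes.

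\begin{claim}\label{claim:A}
$w_{x+\eps}(A)=O(n)$.
\end{claim}

\begin{proof}
Put $y=x+\eps\le0.67$. Only the overloaded nodes need an argument. If $\ell_1(u)\ge\sigma(u)/2$, then $d(u)^y\le8\,\ell_1(u)\,d(u)^{y-0.99}$. Summing over such $u$ and exchanging the order of summation gives at most
\[
16\sum_{v:\,d(v)\ge1} d(v)^2\,d(v)^{-10(0.99-y)}\le16n .
\]
If instead $\ell_2(u)\ge\sigma(u)/2$, then $d(u)^{0.99}\le16\sum_v d(v)$, where $v$ ranges over the children of $u$ in $P$. Since $y\le0.99\beta$ and $t\mapsto t^\beta$ is subadditive, $d(u)^y\le16\sum_v d(v)^\beta$. Each node has at most one parent, so these nodes contribute at most $16\,w_\beta(P)=O(n)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shrink}]
Each $u\notin A$ reads the palettes of the nodes that it is asked to release, and deletes their colors from its own palette. It reads fewer than $\sigma(u)\le d(u)$ colors, so this takes $O(1)$ rounds and leaves it more than $d(u)-\sigma(u)$ colors.

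In $H-A$, discard every edge with one endpoint far above the other. The endpoints of such an edge now have disjoint palettes. No spare neighbor of $u$ remains adjacent to it, so its degree is now at most $d(u)-\sigma(u)$. The result is a D1LC instance, and we color it with \textsc{DeferColor}.

Let $v\in A$ have its parent outside $A$. Either $v\in P$, or the parent is far above $v$. In both cases $v$ has been released. The remaining instance is rooted by Lemma~\ref{lem:forest}, and it is $(x+\eps)$-sparse by Claim~\ref{claim:A}.
\end{proof}

\section{\textsc{Finish}}\label{sec:finish}

We first show how to arrange nodes in layers so that each has a prescribed number of later neighbors. We then build a forest for which these numbers, the costs of the releases, sum to $O(n)$.

\subsection{Layers with Demands}

\begin{lemma}\label{lem:layers}
Let each node $v$ of a graph have an integer demand $s(v)\ge1$, where $\sum_v s(v)=O(n)$. In $O(1)$ rounds we can partition the nodes into $V_1,V_2,V_3,V_4,W$ so that $W$ induces $O(n)$ edges, and each $v\in V_j$ has at least $s(v)$ neighbors in $W\cup\bigcup_{i>j}V_i$.
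\end{lemma}

\begin{proof}
Let $t(v)=\max\{1,d(v)/s(v)\}$ and $\Gamma_x(Y)=\sum_{v\in Y}s(v)t(v)^x$. Let $x\in\{0,\frac12\}$, and suppose that the whole node set has $\Gamma_x=O(n)$. We show how to split off two layers so that the remaining set $W$ has $\Gamma_{x+1/2}(W)=O(n)$. The lemma follows by doing this with $x=0$, and then with $x=\frac12$ in the graph induced by the remaining set. Indeed, passing to a subgraph does not increase $t$, and $\Gamma_1$ bounds the sum of the degrees.

Sample each $v$ with probability $p(v)\in[t(v)^{-1/2},2t(v)^{-1/2}]$. Let $Q$ be the set of nodes $u$ with fewer than $s(u)$ sampled neighbors. The later layer consists of the unsampled nodes outside $Q$. The earlier layer consists of the unsampled $v\in Q$ that have at least $s(v)$ neighbors outside $Q$. All other nodes form $W$. Every node outside $Q$ lies in the later layer or in $W$, so the demands of both layers are met.

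Nodes with $t(v)\le2$ contribute $O(n)$ to $\Gamma_{x+1/2}(W)$. Let $R$ be the set of unsampled $v\in W$ with $t(v)>2$. Then $R\subseteq Q$, and each $v\in R$ has more than $d(v)/2$ neighbors in $Q$. Put $\mu(u)=\sum_{v\in N(u)}p(v)$. We claim that
\begin{equation}\label{eq:R}
\Gamma_{x+1/2}(R)=\sum_{v\in R}d(v)\,t(v)^{x-1/2}\le4\sum_{u\in Q}\mu(u)\,t(u)^x .
\end{equation}
For $x=0$, the middle sum is at most $2\sum_v|N(v)\cap Q|\,p(v)=2\sum_{u\in Q}\mu(u)$. For $x=\frac12$, it is at most four times the number of edges inside $Q$. Charge each such edge $uv$ to an endpoint $u$ with $t(u)\ge t(v)$. Then $1\le p(v)\,t(u)^{1/2}$, and \eqref{eq:R} follows.

If $\mu(u)>2s(u)$, then $\Pr[u\in Q]\le4/\mu(u)$ by Chebyshev's inequality. So in all cases $\mu(u)\Pr[u\in Q]\le4s(u)$, and the right side of \eqref{eq:R} has expectation $O(n)$. The sampled nodes also have expected $\Gamma_{x+1/2}$-weight $O(n)$. Both quantities are sums of costs that nodes can evaluate, and we apply Lemma~\ref{lem:mce} to their sum.
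\end{proof}

\subsection{Building the Forest}

\begin{lemma}\label{lem:finishforest}
Let $H$ be a $\frac23$-sparse rooted instance. In $O(1)$ rounds we can find a partition $V(H)=A\cup U\cup Z$ and a spanning forest $F$, rooted at the roots, such that:
\begin{enumerate}
\item[(a)] $A$ contains the roots, and $w_1(A)=O(n)$;
\item[(b)] nodes of $U$ have their parents in $A$, and nodes of $Z$ have their parents in $U$;
\item[(c)] each $z\in Z$ has at least $d(z)/4$ neighbors outside $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a neighbor $u$ of $v$ \emph{high for $v$} if $d(u)>d(v)^2$. If at most half of the neighbors of $v$ are high for $v$, let $N'(v)$ be the other neighbors. Lemma~\ref{lem:sample} with $\alpha=1/3$ gives a set $S$ with $w_1(S)=O(n)$.

Compute a minimum spanning forest $T$ for the edge weights $\min\{d(u),d(v)\}$. Root it at the roots, and let $\pa(v)$ be the parent of $v$ in $T$. Define
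\[
A_0=S\cup\{\text{roots}\}\cup\{\pa(u): d(\pa(u))^2<d(u)\}.
\]
The roots lie in distinct components, so their degrees sum to at most $n$. The last set has total degree at most $w_{1/2}(V(H))=O(n)$. Hence $w_1(A_0)=O(n)$.

Call $v\notin A_0$ \emph{covered} if $w_1(N(v)\cap A_0)\ge d(v)/4$. Let $Z_0$ be the set of nodes $v\notin A_0$ that are not covered and have $\pa(v)\notin A_0$.

\begin{claim}\label{claim:mst}
Each $z\in Z_0$ has at least $d(z)/4$ neighbors that are high for $z$ and lie outside $Z_0$.
\end{claim}

\begin{proof}
As $z\notin S$ and $z$ is not covered, more than $d(z)/2$ neighbors are high for $z$. All edges at $z$ have weight at most $d(z)$. Since $T$ is minimum, $z$ and its neighbors lie in one subtree of $T$ whose edges have weight at most $d(z)$. Every node of this subtree, except the topmost, has its parent edge in the subtree.

So for all but one of the high neighbors $u$, we have $\min\{d(u),d(\pa(u))\}\le d(z)$. As $d(u)>d(z)^2$, this means $d(\pa(u))^2\le d(z)^2<d(u)$. Thus $\pa(u)\in A_0$ and $u\notin Z_0$. Finally, $d(z)/2-1\ge d(z)/4$ because $d(z)>4$.
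\end{proof}

Each $z\in Z_0$ picks one such neighbor $\rho(z)$. The leader collects the edges of $T$, the edges incident to $A_0$, and the edges $z\rho(z)$. These are $O(n)$ edges, which we call \emph{known}. It starts with $A=A_0$ and grows $F$ from the roots by two rules.
\begin{itemize}
\item \emph{Attach.} Let $vu$ be a known edge with $u$ in $F$ and $v$ not yet in $F$. If $v\in A$, or $u\in A$, or $v\in Z_0$ and $u=\rho(v)$, then add $v$ to $F$ with parent $u$.
\item \emph{Promote.} If no node can be attached and $F$ is not yet spanning, choose $v$ outside $F$ with $\pa(v)$ in $F$, and add $v$ to $A$.
\end{itemize}
After a promotion, $v$ can be attached, and so can all its neighbors along known edges. They all enter $F$ before the next promotion.

Just before $v$ is promoted, neither $v$ nor $\pa(v)$ is in $A$, since otherwise $v$ could be attached. So $v$ is covered or lies in $Z_0$.
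\begin{itemize}
\item If $v$ is covered, then none of its neighbors in $A_0$ is in $F$ yet. We charge $d(v)\le4\,w_1(N(v)\cap A_0)$ to these neighbors.
\item If $v\in Z_0$, then $\rho(v)$ is not in $F$ yet. We charge $d(v)\le d(\rho(v))^{1/2}$ to $\rho(v)$.
\end{itemize}
The charged nodes enter $F$ before the next promotion, so no node is charged twice. The promoted nodes therefore have total degree at most $4\,w_1(A_0)+w_{1/2}(V(H))=O(n)$. This proves (a).

Let $U$ be the nodes outside $A$ whose parent in $F$ lies in $A$, and let $Z$ be the remaining nodes outside $A$. Each $z\in Z$ must have been attached as a member of $Z_0$, with parent $\rho(z)$. Hence $Z\subseteq Z_0$, and (c) follows from Claim~\ref{claim:mst}. Also $\rho(z)\notin A\cup Z_0$, so $\rho(z)\in U$, which proves (b).
\end{proof}

\subsection{Coloring}

\begin{proof}[Proof of Lemma~\ref{lem:finish}]
Apply Lemma~\ref{lem:finishforest}. Let $\ell(u)$ be the sum of $d(a)+1$ over the children $a\in A$ of $u$. By (a), $\sum_u\ell(u)=O(n)$.

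Move to $A$, all at once, the nodes $z\in Z$ with $\ell(z)\ge d(z)/4$, and then recompute $\ell$. We still have $w_1(A)=O(n)$ and $\sum_u\ell(u)=O(n)$. The moved nodes have their parents in $U$, so $\ell$ is unchanged on the rest of $Z$. By (c), every remaining $z\in Z$ has at least $\ell(z)+1$ neighbors outside $Z$.

Apply Lemma~\ref{lem:layers} to $H[U]$ with demands $s(u)=\ell(u)+1$. We color the layers $Z,V_1,V_2,V_3,V_4$ in this order. When the layer of $u$ is reached, $u$ has nonnegative slack and at least $\ell(u)+1$ uncolored neighbors outside the layer. It reads and deletes the palettes of its children in $A$, which contain at most $\ell(u)<d(u)$ colors. It then still has more colors than neighbors in the layer. So each layer is a D1LC instance, and we solve it with \textsc{DeferColor}.

Now only $A\cup W$ is uncolored. Nodes of $W$ have their parents in $A$. Every non-root node of $A$ has its parent in $A\cup W$ or has been released. By Lemma~\ref{lem:forest}, the remaining instance is rooted. It has $O(n)$ edges, because $w_1(A)=O(n)$ and $W$ induces $O(n)$ edges. The leader collects it, with truncated palettes, and colors it greedily.
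\end{proof}

\section{Proof of the Main Theorems}

Let the palettes be arbitrary, and let $X=\{v:|\Psi(v)|<d(v)\}$. In this section $d(v)$ is the degree in the input graph $G$. Under any coloring of $X$, all nodes of $G-X$ have nonnegative slack. We divide the components of $G-X$ into \emph{easy} ones, which we can color whatever the colors of $X$ are, and \emph{tight} ones, which the leader can learn completely.

\subsection{Finding the Blocks}

Compute a rooted spanning forest of $G-X$ and broadcast it with a preorder numbering. For a non-root node $v$, let $B_v$ be the block containing the edge from $v$ to its parent. Tarjan and Vishkin~\cite{TV85} show that $B_u=B_v$ exactly when $u$ and $v$ are connected in the following graph on the non-root nodes.
\begin{itemize}
\item Two adjacent nodes are joined if neither is an ancestor of the other.
\item A node $v$ is joined to its non-root parent $u$ if some node in the subtree of $v$ has a neighbor outside the subtree of $u$.
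\end{itemize}
The leader can evaluate the second condition from the smallest and largest preorder numbers in each neighborhood. So Fact~\ref{fact:mst} gives all labels $B_v$ in $O(1)$ rounds.

Each block $B$ consists of the set $B^\circ=\{v:B_v=B\}$ and one further node, its \emph{top}. Each edge lies in the block $B_v$ of its endpoint $v$ that is later in preorder. By counting edges, the leader learns which blocks are complete and which are cycles.

Let $e(v)$ be the number of neighbors of $v$ in $G$ that lie outside $B_v$. For a root of the forest, let $e(v)=d(v)$. An edge counted by $e(v)$ either goes to $X$ or lies in a block whose top is $v$. The sets $B^\circ$ are disjoint, so
\begin{equation}\label{eq:e}
\sum_{v\notin X}e(v)\le\vol(X)+\sum_B|B^\circ|\le\vol(X)+n .
\end{equation}

For each complete block $B$, choose a node $r_B\in B^\circ$ of minimum degree. Each $v\in B^\circ$ reads $\Psi(r_B)$, which has at most $d(v)+1$ colors. We call $v$ \emph{mismatched} if $|\Psi(v)\setminus\Psi(r_B)|>e(v)$. A component of $G-X$ is \emph{easy} if it contains
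\begin{enumerate}
\item[(i)] a node with $|\Psi(v)|>d(v)$, or
\item[(ii)] a block that is neither complete nor an odd cycle, or
\item[(iii)] a mismatched node.
\end{enumerate}
All other components are \emph{tight}.

\subsection{Easy Components}

\begin{lemma}\label{lem:core}
In $O(1)$ rounds we can find, in every component satisfying (ii), a set $K$ that induces at most $3|K|$ edges, such that $G[K]$ is $2$-connected and is neither complete nor an odd cycle.
\end{lemma}

\begin{proof}
We work in all these components in parallel. Choose a block $B$ as in (ii). If $B$ is an even cycle, let $K$ be its node set. Otherwise, let $v$ have maximum degree within $B$. This degree is at least $3$. If the neighbors of $v$ in $B$ formed a clique, then by maximality none of them would have a further neighbor in $B$, and $B$ would be complete. So $v$ has nonadjacent neighbors $a,b$ in $B$. Any such $a$ can find a suitable $b$ once the neighbors of $v$ are marked. Let $c$ be a third neighbor of $v$ in $B$, and compute a spanning tree of the connected graph $B-v$.

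A path known to all machines can be shortened to an induced path with the same ends in $O(1)$ rounds. Each node reports its furthest neighbor along the path, and the leader follows these jumps from the first node. Shorten the tree path from $a$ to $b$ in this way, obtaining $P_1$.

If $c\in P_1$, let $P_2$ be empty. Otherwise, follow the tree path from $c$ towards $a$, and stop at the first node that has a neighbor on $P_1$. Shorten this path to an induced path $P_2$. It is disjoint from $P_1$, and only its last node has neighbors on $P_1$.

Let $K=\{v\}\cup P_1\cup P_2$. Then $G[K]$ is spanned by a cycle with at most one ear, so it is $2$-connected. It is not complete, as $a$ and $b$ are nonadjacent. It is not a cycle, as $v$ has degree at least $3$. The two paths have fewer than $|K|$ edges in total, and every other edge is incident to $v$ or to the last node of $P_2$. This gives at most $3|K|$ edges.
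\end{proof}

\begin{lemma}\label{lem:easy}
Any proper coloring of $X$ can be extended to all easy components in $O(1)$ rounds.
\end{lemma}

\begin{proof}
We handle all components of the same type in parallel, using Theorem~\ref{thm:rooted}. Let $H$ be an easy component. In case (i), $H$ is a rooted instance.

In case (ii), take $K$ from Lemma~\ref{lem:core}. Every component of $H-K$ contains a node with a neighbor in $K$. So $H-K$, viewed as an instance on its own, is rooted, and we color it. The nodes of $K$ still have nonnegative slack. The sets $K$ together induce $O(n)$ edges, so the leader collects them and applies Fact~\ref{fact:ert}.

In case (iii), choose one mismatched node $v$, and let $B=B_v$. Note that $v\ne r_B$. First color the components of $H-v$ that do not contain $B-v$. Each contains a neighbor of $v$, so they form a rooted instance. Now exactly $e(v)$ neighbors of $v$ are colored, and hence $v$ can take a color in $\Psi(v)\setminus\Psi(r_B)$. This releases $r_B$. The uncolored part of $H$ is connected and contains $r_B$, so it is rooted, and we color it.
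\end{proof}

\subsection{Tight Components}

Let $G^*$ be the subgraph induced by $X$ and the tight components.

\begin{lemma}\label{lem:tight}
The leader can reconstruct $G^*$ and its palettes from $O(n+\vol(X))$ words, which the machines can prepare in $O(1)$ rounds.
\end{lemma}

\begin{proof}
The nodes of $X$ send their edges and palettes, which take $O(\vol(X))$ words. In a tight component, every node has $|\Psi(v)|=d(v)$, and every block is complete or an odd cycle. The root of the spanning tree, and each node $v$ for which $B_v$ is not complete, has degree at most $e(v)+2$. These nodes send all their edges and colors.

The edges of a complete block $B$ are determined by the block labels. The node $r_B$ sends its palette, which has $|B^\circ|+e(r_B)$ colors. Every other $v\in B^\circ$ sends $\Psi(v)\setminus\Psi(r_B)$ and $\Psi(r_B)\setminus\Psi(v)$. The first set has size at most $e(v)$, because $v$ is not mismatched. The second is no larger than the first, because $|\Psi(r_B)|\le|\Psi(v)|$. The bound now follows from~\eqref{eq:e}.
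\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The leader receives the description in Lemma~\ref{lem:tight}. With Lenzen's routing this takes $O(1+\vol(X)/n)$ rounds. It then searches exhaustively for a coloring of $G^*$. If there is none, then $G$ has none either. Otherwise, since there are no edges between tight and easy components, Lemma~\ref{lem:easy} extends the coloring to $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $X=\emptyset$, so the description has $O(n)$ words and the whole algorithm fits the MPC bounds. It remains to replace the exhaustive search by a computation in polynomial time and $O(n)$ words. The leader uses the usual peeling of Gallai trees (cf.~\cite{ABHMT17}) on each tight component.

Take a block $B$ such that no node of $B^\circ$ lies in another remaining block. Suppose first that all nodes of $B^\circ$ have zero slack and the same palette $\Lambda$. As $B$ is complete or an odd cycle, $B^\circ$ is colorable, and every coloring of $B^\circ$ uses all of $\Lambda$ on the neighbors of the top. The leader colors $B^\circ$, deletes $\Lambda$ from the palette of the top, and continues. This does not change whether the component is colorable, and all slacks stay nonnegative. If only one node is left, the component is colorable exactly when that node has an available color.

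Suppose instead that the condition fails. If some node of $B^\circ$ has positive slack, then the remaining instance is rooted. Otherwise, as $B^\circ$ is connected, two adjacent nodes of $B^\circ$ have different palettes of equal size. Color one of them so as to release the other. The uncolored graph stays connected, so it is again rooted. In either case the leader finishes greedily.

Besides the description, this computation stores only $O(1)$ words per node, and it runs in polynomial time.
\end{proof}

\end{document}
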